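\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Xbar}{\overline{\fX_{F_r}(G)}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\quot}{/\!\!/}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
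\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Quantizations of Compactified Character Varieties]{Poisson Structures and Quantizations of Compactified Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a complex simple group of adjoint type other than $\PGL_2$ and $\PGL_3$, and let $\Xbar$ be the wonderful compactification of the $G$-character variety of a free group of rank $r\geq 3$. We determine all Poisson structures on $\Xbar$, and all graded formal deformations of its homogeneous coordinate ring as an associative algebra. The Poisson structures are the multiples of the Goldman brackets of the oriented surfaces obtained by thickening a rose with $r$ petals. The deformations are the Rees algebras of the skein algebras of the same surfaces, and the versal deformation space is a reduced curve with $(2r-1)!/2$ smooth branches. It follows that the Goldman bracket of a surface extends to $\Xbar$ exactly when the basis of $F_r$ is represented by an embedded rose. We also answer a question of Biswas, Lawton and Ramras by identifying their Poisson structures with the Goldman bracket of a planar surface.
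\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group and let $F_r$ be the free group of rank $r$. The character variety $\fX_{F_r}(G)=G^r\quot G$ is defined without reference to any surface, but much of its interest comes from surfaces. Each identification of $F_r$ with the fundamental group of an oriented surface gives $\fX_{F_r}(G)$ a Poisson structure, the Goldman bracket \cite{G1,G2}. It also gives a noncommutative deformation of the coordinate ring, the skein algebra or quantum moduli algebra \cite{Tu,AGS,BR}. These structures have been constructed in many ways; see \cite{FR,AKM,MT} for the bracket and \cite{RS,LS,BBJ} for its quantization.

It is natural to ask the converse question: are there any others? For the affine variety there is no reasonable classification, since a Poisson bracket can, for example, be multiplied by any of its Casimirs. One has to control the behavior at infinity, as in Kontsevich's approach to quantizing algebraic varieties \cite{Kon}. For a projective variety the problem is finite dimensional, but complete answers are known mostly in small dimensions; see \cite{Py} for $\mathbb{P}^3$.

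For $G$ of adjoint type, Biswas, Lawton and Ramras \cite{BLR} used the wonderful compactification $\Gbar$ to construct a projective compactification
$$\Xbar=\Gbar^{\,r}\quot_{\cL}G=\operatorname{Proj}R,\qquad R=\bigoplus_{k\geq 0}H^0(\Gbar^{\,r},\cL^k)^G .$$
A related construction is due to Manon \cite{Ma}. In \cite{BLR} a Poisson structure on $\Xbar$ is attached to each Belavin--Drinfeld splitting of $\fg\oplus\fg$, and it is asked how these structures are related to Goldman's.

We show that surfaces account for all of the Poisson geometry of $\Xbar$. Let $H$ be the set of $2r$ half-edges of the rose whose petals are the generators of $F_r$. A cyclic order $\sigma$ on $H$ thickens the rose to an oriented surface $\Sigma_\sigma$ with fundamental group $F_r$. Let $\pi_\sigma$ be its Goldman bracket.

\begin{theorem}\label{thmA}
Let $G$ be a complex simple group of adjoint type other than $\PGL_2$ and $\PGL_3$, and let $r\geq 3$. Each $\pi_\sigma$ extends to $\Xbar$, and every nonzero Poisson structure on $\Xbar$ equals $c\,\pi_\sigma$ for some $c\in\C^*$ and some cyclic order $\sigma$. The pair $(c,\sigma)$ is unique up to simultaneously changing the sign of $c$ and reversing $\sigma$.
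\end{theorem}

No invariance property, and no compatibility with the boundary divisors, is assumed. The theorem is false for both of the excluded groups (Examples \ref{ex-A1} and \ref{ex-A2}).

The same is true after quantization. The skein algebra of $\Sigma_\sigma$, over the ring $\C[[h]]$, is filtered by order of pole at infinity. Its Rees algebra $R_\sigma(h)$ is a graded deformation of $R$.

\begin{theorem}\label{thmB}
Let $G$ and $r$ be as in Theorem \ref{thmA}. Every deformation of $R$ as a graded associative algebra over $\C[[\hbar]]$ is equivalent to $R_\sigma(h(\hbar))$ for some cyclic order $\sigma$ and some $h(\hbar)\in\hbar\,\C[[\hbar]]$. If the deformation is nontrivial, then $\sigma$ is unique up to reversal, and $h(\hbar)$ is unique once $\sigma$ is chosen. The base of the formal miniversal graded deformation of $R$ is a reduced curve with $(2r-1)!/2$ smooth branches.
\end{theorem}

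Thus the surfaces $\Sigma_\sigma$ and their skein algebras are singled out by a commutative ring whose definition involves neither surfaces nor quantum groups. In Section \ref{poisson} we also prove the following. The first part describes how the compactification depends on the basis of $F_r$, and the second answers \cite[Question 6.7]{BLR}.

\begin{corollary}\label{corC}
Let $G$ and $r$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item Let $\Sigma$ be a compact oriented surface with an isomorphism $\pi_1(\Sigma)\cong F_r$. Its Goldman bracket extends to $\Xbar$ if and only if the basis of $F_r$ is represented, up to conjugation, by an embedded rose onto which $\Sigma$ deformation retracts.
\item The Poisson structure on $\Xbar$ constructed in \cite{BLR} does not depend on the Belavin--Drinfeld splitting. It is a multiple of the Goldman bracket of a sphere with $r+1$ holes.
\end{enumerate}
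\end{corollary}

The formula that we use for $\pi_\sigma$ is due to Fock and Rosly \cite{FR}, and the existence of its quantization is quoted from the literature. Part (2) of Corollary \ref{corC} is a short computation, close to Mouquin's description of Fock--Rosly structures as mixed products \cite{Mo}. The main point of this paper is that there are no other Poisson structures and no other deformations.

In Section \ref{groups} we find the conjugation invariant bivector fields on $\Gbar$. In Section \ref{charvar} we bound the loci in $\Gbar^{\,r}$ where the quotient map is badly behaved, and deduce that all bivector fields on the quotient come from alternating $2$-cocycles on $H$. In Section \ref{poisson} we evaluate the Jacobi identity on the deepest boundary stratum of $\Gbar^{\,r}$, where it says that the cocycle is a multiple of a cyclic order. Theorem \ref{thmB} is proved in Section \ref{deformations}.

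\section{Tensor Fields on Compactified Groups}\label{groups}

We work over $\C$. Unless stated otherwise, $G$ is simple of adjoint type and different from $\PGL_2$ and $\PGL_3$. Let $\fg$ be its Lie algebra, $\la\,,\ra$ the Killing form, and $\{e_i\}$ an orthonormal basis of $\fg$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_\ell$ and root vectors $e_\alpha$. The character lattice of $T$ is the root lattice. For a dominant character $\nu$, let $V_\nu$ be the irreducible representation with highest weight $\nu$, and let $\C[G]_\nu$ be its space of matrix coefficients. The tangent sheaf of a smooth variety is denoted by $\Theta$.

Fix a regular dominant character $\mu$ and put $V=V_\mu$. The wonderful compactification $\Gbar$ is the closure of $G$ in $\mathbb{P}(\End V)$. It is a smooth $G\times G$-variety that does not depend on $\mu$. Let $L$ be the restriction of $\cO(1)$.

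\begin{theorem}[\cite{DP}, {\cite[Chapter 6]{BK}}]\label{wonderful}
The variety $\Gbar$ has the following properties.
\begin{enumerate}
\item Its $G\times G$-orbits are indexed by the parabolic subgroups $P\supset B$. If $P^-$ is the opposite subgroup and $M=P\cap P^-$, the orbit is a homogeneous bundle over $G/P\times G/P^-$ with fiber $M/Z(M)$, on which $P\times P^-$ acts through left and right translations.
\item Let $\overline{T}_0=\operatorname{Spec}\C[t^{-\alpha_1},\dots,t^{-\alpha_\ell}]\supset T$. Multiplication extends to an open embedding $U^-\times\overline{T}_0\times U\to\Gbar$.
\item The bundle $L$ has a $G\times G$-invariant section $s$ with zero set $\Gbar\setminus G$, and $H^0(\Gbar,L^k)=s^k\bigoplus_{\nu\leq k\mu}\C[G]_\nu$.
\item The anticanonical bundle has weight $\sum_{\alpha>0}\alpha+\sum_i\alpha_i$, and a line bundle is ample if and only if its weight is regular dominant.
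\end{enumerate}
\end{theorem}

\begin{lemma}\label{cohomology}
We have $H^0(\Gbar,\Theta)=\fg\oplus\fg$, $H^1(\Gbar,\Theta)=0$, and $H^i(\Gbar,\cO)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Since $G\neq\PGL_2$, the connected automorphism group of $\Gbar$ is $G\times G$ \cite[\S 2.4]{Br}. The anticanonical weight pairs with each simple coroot to at least $1$, so $\Gbar$ is Fano. This gives the last assertion. The second is a case of the theorem of Bien and Brion that the tangent sheaf of a regular Fano variety has no higher cohomology \cite[Proposition 4.2]{BB}.
\end{proof}

From now on $G$ acts on $\Gbar$ by conjugation.

\begin{lemma}\label{fixed}
For every $g\in G$, the fixed locus $\Gbar^{\,g}$ has dimension at most $\dim Z_G(g)$.
\end{lemma}

\begin{proof}
Consider the orbit indexed by $P$. A fixed point lies over a pair $(xP,yP^-)$ with $x^{-1}gx\in P$ and $y^{-1}gy\in P^-$. Let $g_1,g_2\in M$ be the Levi components of these two elements. Their semisimple parts are conjugate in $G$ to that of $g$, so they lie in finitely many conjugacy classes of $M$. By \cite[Proposition 1.2]{Lu}, the cosets $xP$ for which $g_1$ lies in a given class form a set of dimension at most
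$$\tfrac12\bigl(\dim Z_G(g)-\dim Z_M(g_1)\bigr),$$
and similarly for $yP^-$ and $g_2$. The fixed points in the fiber are the $z\in M/Z(M)$ with $g_1zg_2^{-1}=z$. If there are any, they form a set of dimension $\dim Z_M(g_j)-\dim Z(M)$, for both $j=1$ and $j=2$. The sum of the three dimensions is at most $\dim Z_G(g)-\dim Z(M)$.
\end{proof}

\begin{proposition}\label{onefactor}
The space $H^0(\Gbar,\Lambda^2\Theta)^G$ is spanned by the bivector field induced by $\sum_i(e_i,0)\wedge(0,e_i)\in\Lambda^2(\fg\oplus\fg)$.
\end{proposition}

\begin{proof}
Trivialize the tangent bundle of $G$ by right translation. The stated field has value $-\sum_ie_i\wedge\Ad_xe_i$ at $x\in G$, which is nonzero when $x^2\neq1$. So it suffices to show that the space has dimension at most one.

An element $\pi$ of this space gives an equivariant map $G\to\Lambda^2\fg$. Its values on $T$ are $T$-invariant, so
$$\pi(t)=\sum_\nu t^\nu\beta_\nu+\sum_{\alpha>0}f_\alpha(t)\,e_\alpha\wedge e_{-\alpha},\qquad\beta_\nu\in\Lambda^2\ft,\quad f_\alpha\in\C[T].$$
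Put $z_i=t^{-\alpha_i}$. By Theorem \ref{wonderful}(2), the fields $\partial/\partial z_i$, together with $e_{-\alpha}$ and $t^\alpha e_\alpha$ for $\alpha>0$, form a frame of $\Theta_{\Gbar}$ along $\overline{T}_0$.

We first show that every $\beta_\nu$ vanishes. Since $\beta_{w\nu}=w\beta_\nu$, we may take $\nu$ dominant. We have $\beta_0\in(\Lambda^2\ft)^W=0$. If $\nu=\sum n_k\alpha_k\neq0$, then all $n_k$ are positive. The fields $z_i\,\partial/\partial z_i$ form a basis of $\ft$, so $\beta_\nu\neq0$ requires $z_iz_j\prod_kz_k^{-n_k}$ to be a polynomial for some $i\neq j$. Hence $\ell=2$ and $\nu=\alpha_1+\alpha_2$. Type $A_2$ is excluded, and this weight is not dominant in type $G_2$. In type $B_2$ it is fixed by a reflection, which acts by $-1$ on $\Lambda^2\ft$. So $\beta_\nu=0$ in all cases.

Next, $t^{-\alpha}f_\alpha$ is regular on $\overline{T}_0$, and the corresponding statement holds for every other choice of positive roots. Therefore each character $\nu$ that occurs in $f_\alpha$ satisfies $\nu(\lambda)\leq|\alpha(\lambda)|$ for all cocharacters $\lambda$. As $\alpha$ is primitive in the root lattice, $\nu\in\{0,\pm\alpha\}$. The reflection in $\alpha$ changes the sign of $e_\alpha\wedge e_{-\alpha}$, and so $f_\alpha=c_\alpha(t^\alpha-t^{-\alpha})$ for a constant $c_\alpha$.

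The constants $c_\alpha$ determine $\pi$, because the conjugates of $T$ are dense. They are in turn determined by the derivative of $\pi$ at the identity, which lies in $\Hom_G(\fg,\Lambda^2\fg)$. This space is one dimensional, since $\Lambda^2\fg$ is the direct sum of $\fg$ and a module on which the Casimir operator acts by twice its value on $\fg$ \cite{Kos}.
\end{proof}

\section{Tensor Fields on Compactified Character Varieties}\label{charvar}

From now on $r\geq3$. Put $Y=\Gbar^{\,r}$ and $\cL=L^{\boxtimes r}$, and let $R$ and $\Xbar=\operatorname{Proj}R$ be as in the introduction. The choice of $\mu$ remains arbitrary. We write $s$ also for $s^{\boxtimes r}\in R_1$, so that $R\subset\C[G^r]^G[s]$.

Let $Y'\subset Y$ be the set of points with finite stabilizer in $G$, and let $Y^\circ\subset Y'$ be the set of stable points with trivial stabilizer. Both sets are open.

\begin{lemma}\label{codim}
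The complement of $Y'$ in $Y$ has codimension at least $4$, and the complement of $Y^\circ$ has codimension at least $3$.
\end{lemma}

\begin{proof}
A nontrivial stabilizer contains an element $g\neq1$ that is unipotent or of finite order, and such elements form countably many conjugacy classes. By Lemma \ref{fixed}, the set $G\cdot(\Gbar^{\,g})^r$ has codimension at least $(r-1)\dim G/Z_G(g)\geq4$. Hence the constructible set of points with nontrivial stabilizer has codimension at least $4$. It remains to bound the set of points that are not stable.

Represent $x\in\Gbar$ by $\tilde x\in\End V$. For a cocharacter $\lambda$ of $G$, let $\kappa(x,\lambda)\in\mathbb{Z}$ be the order of pole of $\lambda(t)\tilde x\lambda(t)^{-1}$ at $t=0$. By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, the point $(x_1,\dots,x_r)$ is stable if and only if $\sum_k\kappa(x_k,\lambda)>0$ for every nontrivial $\lambda$. Let $P(\lambda)$ be the parabolic subgroup defined by $\lambda$. We use the following facts.
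\begin{enumerate}
\item[(a)] If $\tr\tilde x\neq0$, then $\kappa(x,\lambda)\geq0$.
\item[(b)] If $g\in G$, then $\kappa(g,\lambda)\geq0$, with equality if and only if $g\in P(\lambda)$.
\item[(c)] If $g\in G$, then $\kappa(xg,\lambda)\leq\kappa(x,\lambda)+\kappa(g,\lambda)$.
\item[(d)] If $g\in G$ is regular semisimple and $x$ is a general point of any $G\times G$-orbit, then $\kappa(x,\lambda)+\kappa(g,\lambda)>0$ for every nontrivial $\lambda$.
\end{enumerate}
The first three follow from the definition. For (d), we may assume $g\in T$. Each orbit spans the irreducible $G\times G$-module $\End V$. So for general $x$, the trace and all $T\times T$-weight components of $\tilde x$ are nonzero. By (a) and (b) we need only consider the case $g\in P(\lambda)$, in which $T\subset P(\lambda)$. Conjugating $\lambda$ by an element of $P(\lambda)$ does not change $\kappa(\cdot,\lambda)$, so we may assume that $\lambda$ takes values in $T$. Then $\kappa(x,\lambda)>0$, since $\lambda$ has at least two weights on $V$.

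Suppose that the non-stable locus has a component $N$ of codimension at most $2$. Let $O=O_1\times\dots\times O_r$ be the product of $G\times G$-orbits that meets $N$ in a dense set. Since $r\geq3$, some $O_k$ equals $G$. By (a), (b) and (d), a general point of $O$ is stable. Hence $O$ has codimension at most $1$.

The $n$-tuples in $G^n$ that lie in a proper parabolic subgroup have codimension at least $(n-1)\min_P\dim G/P\geq2(n-1)$. By (b), this rules out $O=G^r$. So we may assume that $O=O_1\times G^{r-1}$ and that $N\cap O$ is a hypersurface in $O$. By (a) and (b), at each point of this hypersurface either $\tr\tilde x_1=0$, or $x_2,\dots,x_r$ lie in a proper parabolic subgroup. The second condition has codimension at least $2(r-2)\geq2$. Therefore $N\cap O=N_1\times G^{r-1}$, where $N_1\subset O_1$ is nonempty and invariant under conjugation.

It follows that $N_1\cdot G=O_1$. So we can choose a point of $N\cap O$ at which $x_3$ is regular semisimple and $x_1x_2$ is a general point of $O_1$. By (b), (c) and (d) this point is stable, which is a contradiction.
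\end{proof}

The quotient $X^\circ=Y^\circ/G$ is a smooth open subset of $\Xbar$, and $Y^\circ\to X^\circ$ is a principal bundle. The cone $C^\circ\subset\operatorname{Spec}R$ over $X^\circ$, with the vertex removed, is the $\C^*$-bundle obtained by descending $\cL^{-1}$. By Lemma \ref{codim}, $\cO(C^\circ)=R$.

We now write down some bivector fields. Put $H=\{1,\bar1,\dots,r,\bar r\}$. The group $G^H$ acts on $Y$ by $x_k\mapsto g_kx_kg_{\bar k}^{-1}$, and it acts on $\cL$. For $a\in H$ and $X\in\fg$, let $X^a$ denote the resulting action of $X$ in the $a$-th factor, on functions or on sections of $\cL^k$. Put $\Omega^{ab}=\sum_ie_i^a\wedge e_i^b$. A skew-symmetric matrix $m=(m_{ab})_{a,b\in H}$ defines the $G$-invariant bivector field $\frac12\sum m_{ab}\Omega^{ab}$, with bracket
\begin{equation}\label{bracket}
\{f_1,f_2\}_m=\sum_{a,b,i}m_{ab}\,(e_i^af_1)(e_i^bf_2).
\end{equation}
This is an alternating biderivation of $R$ of degree zero, and $\{s,\cdot\}_m=0$.

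Let $\cZ$ be the space of alternating functions $\omega\colon H^3\to\C$ that satisfy
\begin{equation}\label{cocycle}
\omega_{abc}=\omega_{oab}+\omega_{obc}+\omega_{oca}\qquad\text{for all }o,a,b,c\in H.
\end{equation}
The formula $\omega_{abc}=m_{ab}+m_{bc}+m_{ca}$ maps the skew-symmetric matrices onto $\cZ$. Its kernel consists of the matrices $m_{ab}=v_b-v_a$. For these, \eqref{bracket} vanishes on $R$, because $\sum_aX^a$ annihilates invariants. So the bracket on $R$ depends only on $\omega$. We denote it, and the induced bracket on $\Xbar$, by $\pi_\omega$.

\begin{proposition}\label{tensors}
The following statements hold.
\begin{enumerate}
\item Every bivector field on $X^\circ$, and every $\C^*$-invariant bivector field on $C^\circ$, is of the form $\pi_\omega$ with $\omega\in\cZ$.
\item Every $\C^*$-invariant vector field on $C^\circ$ is a multiple of the Euler field.
\item $H^1(C^\circ,\Theta)^{\C^*}=0$.
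\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\to\cO_Y\to\cA\to\Theta_Y\to0$ be the Atiyah sequence of $\cL$, and let $\cE$ be either $\Theta_Y$ or $\cA$. By Lemma \ref{cohomology} and the K\"unneth formula,
\begin{equation}\label{vanishing}
H^1(Y,\cE)=H^1(Y,\cO)=H^2(Y,\cO)=0,\qquad H^0(Y,\Theta)^G=0.
\end{equation}
In particular $H^0(Y,\cA)^G$ is spanned by the Euler field. The K\"unneth formula also gives
$$H^0(Y,\Lambda^2\Theta)=\bigoplus_kH^0(\Gbar,\Lambda^2\Theta)\ \oplus\ \bigoplus_{j<k}(\fg\oplus\fg)\otimes(\fg\oplus\fg).$$
By Proposition \ref{onefactor} and Schur's lemma, its $G$-invariants are spanned by the $\Omega^{ab}$. The same holds for $H^0(Y,\Lambda^2\cA)^G$, by \eqref{vanishing} and the exact sequence $0\to\Theta\to\Lambda^2\cA\to\Lambda^2\Theta\to0$.

Over $Y'$, the conjugation action embeds $\fg\otimes\cO$ as a subbundle of $\cE$. Let $\cQ$ be the quotient. Then $H^i(Y^\circ,\Lambda^j\cQ)^G$ equals $H^i(X^\circ,\Lambda^j\Theta)$ when $\cE=\Theta_Y$, and equals $H^i(C^\circ,\Lambda^j\Theta)^{\C^*}$ when $\cE=\cA$.

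Removing a closed set of codimension at least $n$ from a smooth variety does not change the cohomology of a vector bundle in degrees at most $n-2$. So by Lemma \ref{codim}, the vanishing \eqref{vanishing} persists on $Y'$, and $H^i(Y^\circ,\Lambda^j\cQ)=H^i(Y',\Lambda^j\cQ)$ for $i\leq1$. On $Y'$ we have exact sequences
\begin{gather*}
0\to\fg\otimes\cO\to\cE\to\cQ\to0,\\
0\to S^2\fg\otimes\cO\to\fg\otimes\cE\to\Lambda^2\cE\to\Lambda^2\cQ\to0.
\end{gather*}
The first shows that $H^1(Y',\cQ)=0$ and that $H^0(Y,\cE)\to H^0(Y',\cQ)$ is onto. The second shows that $H^0(Y,\Lambda^2\cE)\to H^0(Y',\Lambda^2\cQ)$ is onto. Taking $G$-invariants proves all three statements.
\end{proof}

\section{Poisson Structures}\label{poisson}

We now determine which of the brackets $\pi_\omega$ satisfy the Jacobi identity. A covector $\xi\in T_y^*Y$ has components $\xi_a\in\fg$, defined by $\la\xi_a,X\ra=\xi(X^a)$. Call $\xi$ \emph{horizontal} if $\sum_a\xi_a=0$. Horizontal covectors form a vector bundle over $Y'$, whose restriction to $Y^\circ$ is the pullback of $T^*X^\circ$. Write $(m\xi)_a=\sum_bm_{ab}\xi_b$ and $\phi(X,X',X'')=\la X,[X',X'']\ra$.

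\begin{lemma}\label{jacobi}
Let $f_1,f_2,f_3$ be local functions on $Y$, with differentials $\xi,\eta,\zeta$. The cyclic sum of $\{f_1,\{f_2,f_3\}_m\}_m$ equals
$$J_m(\xi,\eta,\zeta)=\sum_{\mathrm{cyclic}}\ \sum_a\phi\bigl(\xi_a,(m\eta)_a,(m\zeta)_a\bigr).$$
\end{lemma}

\begin{proof}
After applying the Leibniz rule, exactly one of the three functions is differentiated twice in each term. The terms in which this is $f_1$ add up to
$$\sum_{a,b,i,j}\la(m\eta)_a,e_i\ra\,\la(m\zeta)_b,e_j\ra\,(e_i^ae_j^b-e_j^be_i^a)f_1 .$$
The commutator is $[e_i,e_j]^a$ if $a=b$, and is zero otherwise.
\end{proof}

In particular, if $\xi_a=p_aX$, $\eta_a=q_aX'$ and $\zeta_a=u_aX''$ with $p,q,u\in\C^H$, then $J_m(\xi,\eta,\zeta)=\phi(X,X',X'')\,j_m(p,q,u)$. Here $j_m$ is the symmetric trilinear form
$$j_m(p,q,u)=\sum_{\mathrm{cyclic}}\ \sum_ap_a(mq)_a(mu)_a .$$

A cyclic order $\sigma$ on $H$ defines $\omega^\sigma\in\cZ$, with $\omega^\sigma_{abc}=1$ when $(a,b,c)$ is positively ordered. It comes from the matrix with $m_{ab}=1$ for $a<b$, where $<$ is any linear order inducing $\sigma$. Fock and Rosly \cite{FR} showed that the resulting bracket on $\C[G^r]^G$ is the Goldman bracket of $\Sigma_\sigma$, up to a constant factor. We normalize the Goldman bracket so that this factor is $1$. Thus $\pi_{\omega^\sigma}$ is the extension of $\pi_\sigma$ to $R$ and to $\Xbar$, and we denote it by $\pi_\sigma$ as well.

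The Jacobi identity for $\pi_\sigma$ can be seen directly. Suppose $\sum p_a=0$, and put $S_a=\sum_{b\leq a}p_b$. Then $(mp)_a=-S_a-S_{a-1}$, and so
$$j_m(p,p,p)=\sum_a\bigl(4S_a^3-4S_{a-1}^3-p_a^3\bigr)=-\sum_ap_a^3 .$$
By trilinearity, $J_m(\xi,\eta,\zeta)=-\sum_a\phi(\xi_a,\eta_a,\zeta_a)$ on horizontal covectors. At a point of $G^r$ we have $\xi_{\bar k}=-\Ad_{x_k}^{-1}\xi_k$, so the terms indexed by $k$ and $\bar k$ cancel.

For the converse we go to the boundary, where the components $\xi_k$ and $\xi_{\bar k}$ can be chosen independently. Let $\Jac(\omega,\omega)$ be the trivector field on $X^\circ$ that measures the failure of the Jacobi identity for $\pi_\omega$, and let $\Jac(\omega,\gamma)$ be its symmetric polarization.

\begin{lemma}\label{test}
The map $\omega\mapsto\pi_\omega$, from $\cZ$ to bivector fields on $X^\circ$, is injective. If $\omega^n,\gamma^n\in\cZ$ are finitely many elements with $\sum_n\Jac(\omega^n,\gamma^n)=0$, then $\sum_n\omega^n_{abc}\gamma^n_{abc}$ takes the same value on all triples of distinct elements $a,b,c\in H$.
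\end{lemma}

\begin{proof}
The closed $G^H$-orbit in $Y$ is the variety of tuples $(\fb_a)_{a\in H}$ of Borel subalgebras. The cotangent space of the flag variety at $\fb_a$ is the nilradical $\fb_a^\perp$. Hence, at such a point, every tuple $(\xi_a)\in\prod_a\fb_a^\perp$ is the tuple of components of a covector on $Y$.

Fix distinct $a,b,c,d\in H$. Let $y$ be the point with
$$\fb_a=\fb_b=\fb,\qquad\fb_c=\fb_d=\fb^-,$$
and with all other entries equal to a Borel subalgebra $\fb'$ such that $\fb'\cap\ft=0$. A general $\fb'$ has this property, because $T$ acts faithfully on the flag variety. Since $|H|>4$, we have $y\in Y'$. Any tensor field on $Y$ that vanishes on horizontal covectors over $Y^\circ$ therefore vanishes on horizontal covectors at $y$.

Let $p=\delta_a-\delta_b$ and $u=\delta_c-\delta_d$ in $\C^H$. For every positive root $\alpha$, the tuples $p\,e_\alpha$ and $u\,e_{-\alpha}$ come from horizontal covectors at $y$. Let $m$ be a matrix representing $\omega$. On these two covectors, the bivector \eqref{bracket} takes the value
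$$\la e_\alpha,e_{-\alpha}\ra(m_{ac}-m_{ad}-m_{bc}+m_{bd})=\la e_\alpha,e_{-\alpha}\ra(\omega_{abd}-\omega_{abc}).$$
So $\pi_\omega=0$ implies $\omega_{abc}=\omega_{abd}$ for all distinct $a,b,c,d$. By cyclic symmetry, changing any one entry of a triple of distinct elements then leaves $\omega$ unchanged. Any two such ordered triples are connected by these changes. Thus $\omega$ is both constant and alternating on them, and so $\omega=0$.

Now let $\alpha$ and $\beta$ be adjacent simple roots, so that $\phi(e_\alpha,e_\beta,e_{-\alpha-\beta})\neq0$. We evaluate $J_m$ on $p\,e_\alpha$, $p\,e_\beta$ and $u\,e_{-\alpha-\beta}$. The vector $v=mp$ satisfies
$$v_a=v_b=-m_{ab},\qquad v_c=\omega_{abc}-m_{ab},\qquad v_d=\omega_{abd}-m_{ab}.$$
Since $m$ is skew-symmetric, $(mu)_a-(mu)_b=v_d-v_c$. Therefore
\begin{equation}\label{key}
j_m(p,p,u)=2m_{ab}(v_c-v_d)+v_c^2-v_d^2=\omega_{abc}^2-\omega_{abd}^2 .
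\end{equation}
Polarizing \eqref{key}, we find that $\sum_n\Jac(\omega^n,\gamma^n)=0$ implies $\sum_n\omega^n_{abc}\gamma^n_{abc}=\sum_n\omega^n_{abd}\gamma^n_{abd}$. The second assertion follows by changing one entry at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have seen that each $\pi_\sigma$ extends. A nonzero Poisson structure on $\Xbar$ is determined by its restriction to $X^\circ$, which is $\pi_\omega$ for some $\omega\neq0$ by Proposition \ref{tensors}. By Lemma \ref{test}, $\omega_{abc}^2$ is the same for all triples of distinct elements. After rescaling, we may assume that $\omega_{abc}=\pm1$ on these triples.

Fix $o\in H$. For distinct $a,b\neq o$, write $a<b$ if $\omega_{oab}=1$. If $a<b<c<a$, then \eqref{cocycle} would give $\omega_{abc}=3$. So $<$ is a linear order on $H\setminus\{o\}$. Let $\sigma$ be the cyclic order obtained by placing $o$ first. Then $\omega$ and $\omega^\sigma$ agree on triples containing $o$, and hence everywhere by \eqref{cocycle}. Uniqueness follows from the injectivity in Lemma \ref{test}.
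\end{proof}

\begin{example}
For $r=3$ the space $\cZ$ has dimension $10$, and the Poisson structures form $60$ lines in it. Twenty of the lines belong to four-holed spheres and forty to two-holed tori.
\end{example}

\begin{proof}[Proof of Corollary \ref{corC}]
(1) If there is such a rose, then $\Sigma=\Sigma_\sigma$ for some $\sigma$, and the bracket extends. Conversely, suppose that the bracket of $\Sigma$ extends. It is nonzero, by Lemma \ref{test} applied to a basis given by an embedded rose. So it equals $c\,\pi_\sigma$ with $c\neq0$.

Let $w\in F_r$ represent a boundary component of $\Sigma$. The function $f(\rho)=\tr\Ad\rho(w)$ is a Casimir for $\Sigma$, and hence for $\Sigma_\sigma$. Give $\Sigma_\sigma$ a hyperbolic metric with geodesic boundary, and let $\rho$ be its holonomy composed with a principal embedding $\PGL_2\to G$. Let $\delta\subset\Sigma_\sigma$ be an essential simple closed curve. The centralizer of $\rho(\delta)$ is a maximal torus, whose Lie algebra is spanned by the gradients of class functions at $\rho(\delta)$. By Goldman's description of Hamiltonian flows \cite{G2}, $f$ is unchanged when $\rho$ is twisted along $\delta$ by any element of this torus.

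Twisting by $\rho(\delta)^n$ amounts to applying the $n$-th power of the Dehn twist along $\delta$. Since $f(\rho)$ is a strictly increasing function of the hyperbolic length of $w$, these Dehn twists do not change that length. Hence $w$ has geometric intersection number zero with $\delta$. As $\chi(\Sigma_\sigma)\leq-2$, the simple closed curves fill $\Sigma_\sigma$, and so $w$ is peripheral in $\Sigma_\sigma$.

The homotopy equivalence $\Sigma\to\Sigma_\sigma$ can therefore be chosen to send boundary to boundary. By Nielsen's theorem \cite[Lemma 1.4.3]{Wa} it is homotopic to a covering map, which must be a homeomorphism.

(2) Give $\fg\oplus\fg$ the difference of the two Killing forms. A Belavin--Drinfeld splitting is a choice of Lagrangian subalgebra complementary to the diagonal. The elements $\mathsf{x}_i=(e_i,e_i)$ form a basis of the diagonal, and the dual basis of the complement has the form
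$$\mathsf{y}_i=\tfrac12(e_i,-e_i)+\sum_lt_{il}\mathsf{x}_l,\qquad t_{il}=-t_{li}.$$
The structure in \cite[\S 6]{BLR} descends from the mixed product \cite{LM} of $r$ copies of the Evens--Lu structure \cite{EL}. We use the signs of \cite{LM}, where the bivector on a single factor is the negative of the one displayed in \cite{BLR}. With superscripts indicating the factors of $Y$, the mixed product is
$$\frac12\sum_{k}\sum_i\mathsf{y}_i^{(k)}\wedge\mathsf{x}_i^{(k)}+\sum_{j<k}\sum_i\mathsf{y}_i^{(j)}\wedge\mathsf{x}_i^{(k)}.$$
The terms containing $t_{il}$ add up to $\frac12\sum_{i,l}t_{il}\bigl(\sum_ae_l^a\bigr)\wedge\bigl(\sum_ae_i^a\bigr)$, which vanishes on invariants. The remaining terms add up to
$$\frac12\sum_k\Omega^{k\bar k}+\frac12\sum_{j<k}\bigl(\Omega^{jk}+\Omega^{j\bar k}+\Omega^{k\bar j}+\Omega^{\bar k\bar j}\bigr).$$
This is $\frac12\pi_\sigma$ for the order $1<\dots<r<\bar r<\dots<\bar1$. The petals are nested, so $\Sigma_\sigma$ is planar.
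\end{proof}

The computation in (2) is valid for every semisimple group of adjoint type and every $r$. Theorem \ref{thmA}, on the other hand, needs its hypothesis on $G$.

\begin{example}\label{ex-A1}
Let $G=\PGL_2$, and order $H$ so that $1<\bar1<2<3<\bar2<\bar3<\cdots$. The field $\Omega^{1\bar1}$ is tangent to the conjugacy classes in the first factor. These have dimension at most two, so $\Omega^{1\bar1}$ is Poisson. The other terms of $\sum_{a<b}\Omega^{ab}$ involve the first factor only through the fields $e_i^1+e_i^{\bar1}$, which preserve $\Omega^{1\bar1}$. Hence $\pi_\sigma+c\,\Omega^{1\bar1}$ is Poisson on $\Xbar$ for every $c$. The field $\Omega^{1\bar1}$ is nonzero on the quotient, and unlike $\pi_\sigma$ it vanishes on functions of $x_2$ and $x_3$. So there are infinitely many lines of Poisson structures.
\end{example}

\begin{example}\label{ex-A2}
Let $G=\PGL_3$. The Lie bracket of the vector fields $x\mapsto x^2$ and $x\mapsto I$ on $3\times3$ matrices is a multiple of the Euler field. Their wedge product therefore descends to a conjugation invariant Poisson structure on $G$. Along $T$ it is the Weyl denominator times a generator of $\Lambda^2\ft$, so it is regular along $\overline{T}_0$. The conjugation map $G\times\overline{T}_0\to\Gbar$ is smooth where $t^{-\alpha}\neq1$ for all $\alpha>0$. So the structure is regular at a general point of each boundary divisor, and hence on $\Gbar$. Its copies in the $r$ factors of $Y$ span an $r$-dimensional space of Poisson structures on $\Xbar$.
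\end{example}

\section{Noncommutative Deformations}\label{deformations}

A \emph{graded deformation} of $R$ is an associative $\C[[\hbar]]$-bilinear product
$$f_1*f_2=f_1f_2+\hbar B_1(f_1,f_2)+\hbar^2B_2(f_1,f_2)+\cdots$$
on $\bigoplus_kR_k[[\hbar]]$, with $B_n(R_k,R_l)\subset R_{k+l}$. The maps $B_n$ need not be differential operators. An \emph{equivalence} is a graded $\C[[\hbar]]$-algebra isomorphism that is the identity modulo $\hbar$. Deformations over other complete local rings are defined in the same way.

We first recall the known examples. The quantum moduli algebra of $\Sigma_\sigma$ \cite{AGS,BR} is built from the representations of the quantum group $U_h(\fg)$ whose weights lie in the root lattice. We use the description in \cite{BBJ}. The module
$$\bigoplus_{\nu_1,\dots,\nu_r}\ \bigotimes_{k=1}^r\bigl(V_{\nu_k}^*\otimes V_{\nu_k}\bigr)[[h]]$$
has an associative product that deforms the product of $\C[G^r]$. It is defined by reordering tensor factors with the braiding, and then decomposing each $V_{\nu_k}\otimes V_{\nu_k'}$ into irreducibles. The subalgebra $A_\sigma(h)$ of $U_h(\fg)$-invariants is a quantization of the Goldman bracket. After rescaling $h$, its commutator is $h\pi_\sigma+O(h^2)$. This algebra is the skein algebra of $\Sigma_\sigma$ \cite{Co}.

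Let $A_\sigma(h)_{\leq k}$ be the sum of the invariants in the summands with all $\nu_j\leq k\mu$. By the description of the product, this is an algebra filtration. By complete reducibility and Theorem \ref{wonderful}(3), $A_\sigma(h)_{\leq k}$ is a free $\C[[h]]$-module that reduces to $s^{-k}R_k$. Hence the Rees algebra
$$R_\sigma(h)=\bigoplus_{k\geq0}s^kA_\sigma(h)_{\leq k}$$
is a graded deformation of $R$ with commutator $h\pi_\sigma+O(h^2)$. This is all that the proof of Theorem \ref{thmB} uses about it.

Recall \cite{Ge} that if two deformations agree modulo $\hbar^n$, then their difference in order $\hbar^n$ is a Hochschild $2$-cocycle. An equivalence $1+\hbar^n\psi$ changes this cocycle by the coboundary of $\psi$, up to sign.

\begin{lemma}\label{hochschild}
Every Hochschild $2$-cocycle of $R$ of degree zero is the sum of $\frac12\pi_\gamma$, for a unique $\gamma\in\cZ$, and the coboundary of a linear map of degree zero.
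\end{lemma}

\begin{proof}
Since $R$ is commutative, the alternating and symmetric parts of a cocycle are cocycles, and coboundaries are symmetric. An alternating cocycle is a biderivation. If it has degree zero, then it restricts to a $\C^*$-invariant bivector field on $C^\circ$. By Proposition \ref{tensors}(1) and Lemma \ref{test}, it equals $\frac12\pi_\gamma$ for a unique $\gamma$.

A symmetric cocycle of degree zero defines a commutative graded algebra $R'$, flat over $\C[\epsilon]/(\epsilon^2)$, that deforms $R$. Restricting $\operatorname{Spec}R'$ to the smooth open set $C^\circ$ gives a class in $H^1(C^\circ,\Theta)^{\C^*}$. This class is zero by Proposition \ref{tensors}(3). A trivialization over $C^\circ$ gives a homomorphism $R'\to\cO(C^\circ)[\epsilon]=R[\epsilon]$ that is the identity modulo $\epsilon$, and so is an isomorphism. Thus the cocycle is the coboundary of a linear map $R\to R$. We may replace this map by its component of degree zero.
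\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{hochschild}, we may assume that the first order term of each $R_\sigma(h)$ is $\frac12\pi_\sigma$.

\emph{Existence.} Let $*$ be a graded deformation. If $B_1=\dots=B_{n-1}=0$, then after an equivalence $1+\hbar^n\psi$ we have $B_n=\frac12\pi_\gamma$. If $\gamma=0$ at every stage, these equivalences converge and $*$ is trivial. This is the case $h=0$. Otherwise we reach an $n$ with $\gamma\neq0$. The coefficient of $\hbar^{2n}$ in the Jacobi identity for the commutator shows that $\pi_\gamma$ is Poisson. By Theorem \ref{thmA}, $\gamma=c\,\omega^\sigma$ with $c\neq0$. Thus $*$ agrees with $R_\sigma(c\hbar^n)$ modulo $\hbar^{n+1}$.

Suppose that $*$ agrees with $R_\sigma(h)$ modulo $\hbar^j$, where $j>n$ and $h=c\hbar^n+\cdots$. After an equivalence $1+\hbar^j\psi$, the two products differ in order $\hbar^j$ by $\frac12\pi_\gamma$ for some $\gamma\in\cZ$. Their commutators both begin with $c\hbar^n\pi_\sigma$, and they differ by $\hbar^j\pi_\gamma+O(\hbar^{j+1})$. Comparing the coefficients of $\hbar^{n+j}$ in the two Jacobi identities gives $\Jac(\omega^\sigma,\gamma)=0$. By Lemma \ref{test}, $\omega^\sigma_{abc}\gamma_{abc}$ is a constant $c'$, and so $\gamma=c'\omega^\sigma$. Therefore $*$ agrees with $R_\sigma(h+c'\hbar^j)$ modulo $\hbar^{j+1}$. The successive equivalences and changes of $h$ converge $\hbar$-adically.

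\emph{Uniqueness.} The leading term of the commutator is preserved by equivalence, and it determines $\sigma$ up to reversal. Suppose that $\Psi$ is an equivalence between $R_\sigma(h)$ and $R_\sigma(h')$, where $h-h'=c'\hbar^j+O(\hbar^{j+1})$. If $\Psi=1+\hbar^i\psi+\cdots$ with $i<j$, then $\psi$ is a derivation of degree zero. By Proposition \ref{tensors}(2), it acts on $R_k$ as $kz$ for some $z\in\C$. We remove it by composing $\Psi$ with the automorphism that acts in degree $k$ as $\exp(-kz\hbar^i)$. So we may assume $\Psi\equiv1$ modulo $\hbar^j$. The two commutators are divisible by $\hbar$, so they then agree modulo $\hbar^{j+1}$. Hence $c'=0$, and by induction $h=h'$.

\emph{The versal base.} By Lemma \ref{hochschild}, the functor of graded deformations has tangent space $\cZ$. By Schlessinger's theorem \cite{Sch} it has a hull $(\mathcal{H},\mathfrak{m})$, with $\mathfrak{m}/\mathfrak{m}^2=\cZ^*$. Apply Lemma \ref{test} to the Jacobi identity for the commutator over $\mathcal{H}/\mathfrak{m}^3$. It shows that the associated graded ring of $\mathcal{H}$ is a quotient of
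$$S=\C[\cZ]\big/\bigl(\omega_{abc}^2-\omega_{abd}^2\ :\ a,b,c,d\text{ distinct}\bigr).$$

We claim that $S$ is reduced. (The argument is the usual one for Arnold's relations; compare \cite{MPY}.) Let $q\in S$ be the common value of the $\omega_{abc}^2$. Fix $o\in H$, number the other elements from $1$ to $2r-1$, and put $z_{ab}=\omega_{oab}$. Modulo $q$ we have
$$z_{ab}^2=0,\qquad z_{ac}z_{bc}=z_{ab}(z_{bc}-z_{ac})\quad\text{for }a<b<c .$$
So $S/(q)$ is spanned by the products of variables $z_{ab}$, $a<b$, whose second indices are distinct. There are $(2r-1)!$ such products, and they generate the graded $\C[q]$-module $S$. The fiber of $\operatorname{Spec}S$ over each $q\neq0$ has $(2r-1)!$ distinct points, one for each cyclic order. Hence $S$ is free of this rank over $\C[q]$, and these fibers are reduced. This proves the claim. Thus $S$ is the coordinate ring of the union of the lines $\C\omega^\sigma$.

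Choose one $\sigma$ for each of these $(2r-1)!/2$ lines. The deformation $R_\sigma(h)$ gives a surjection $\mathcal{H}\to\C[[h]]$, that is, a smooth formal curve tangent to $\C\omega^\sigma$. If an element of $\mathfrak{m}^n$ vanishes on all of these curves, then its class in $\mathfrak{m}^n/\mathfrak{m}^{n+1}$ is represented by a form vanishing on all of the lines. By the claim, this class is zero. It follows by induction that the element is zero. So the versal base is the reduced union of these curves.
\end{proof}

Theorem \ref{thmB} has a counterpart for the affine character variety. Put $A=\C[G^r]^G$ and $A_{\leq k}=s^{-k}R_k$.

\begin{corollary}
Let $*$ be an associative product on $A[[\hbar]]$, with unit $1$, that deforms the product of $A$ and satisfies $A_{\leq k}*A_{\leq l}\subset A_{\leq k+l}[[\hbar]]$. Then $(A[[\hbar]],*)$ is isomorphic to the $\hbar$-adic completion of a skein algebra $A_\sigma(h(\hbar))$.
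\end{corollary}

\begin{proof}
The Rees algebra of $*$ is a graded deformation of $R$, so it is equivalent to some $R_\sigma(h(\hbar))$. Modulo $\hbar^n$, each of the two algebras is recovered from its Rees algebra by inverting the central element $s$ and taking the part of degree zero. Under the equivalence the two central elements differ by a nilpotent element, so they give the same localization. Now pass to the limit over $n$.
\end{proof}

Our proofs use $r\geq3$ in Lemmas \ref{codim} and \ref{test}, and they treat only the compactification attached to a rose. Other graphs give other compactifications \cite{Ma}.

\begin{question}
Do Theorems \ref{thmA} and \ref{thmB} hold for $r=2$? For the compactification attached to a graph without separating edges, do all Poisson structures come from ribbon structures on that graph?
\end{question}

\end{document}
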